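\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\title{A direct proof of compactness for holomorphic curves with
switching Lagrangian boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the compactness theorem of Cieliebak, Ekholm and
Latschev for holomorphic curves bounded by a cleanly self-intersecting
Lagrangian, and of their bound on the number of switches. The induction
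over bubbles is replaced by a single choice of marked points on a grid.
The compactness proof does not need the almost complex structure to be
integrable anywhere.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper we reprove two theorems of Cieliebak, Ekholm and
Latschev~\cite{CEL} about holomorphic curves whose boundary may jump
between the branches of an immersed Lagrangian.

Let $(X,\om)$ be a symplectic manifold with a cylindrical end, $J$ a
compatible almost complex structure, and $L$ an immersed Lagrangian whose
branches meet cleanly along a compact manifold $K$. By a \emph{curve} we
mean a continuous map $f:(S,\p S)\to(X,L)$ from a connected Riemann surface
which is $J$-holomorphic on $\inn S$. The points of $\p S\cap f^{-1}(K)$
are its \emph{switches}. Their number is not assumed to be bounded, or even
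finite. The hypotheses below are listed in Section~\ref{ss:setup}, and
convergence is described in Section~\ref{ss:proof}.

\begin{theorem}\label{thm:comp}
Assume (X), (Y), (L) and (R). Let $f_n$ be stable punctured curves in
$(X,L)$ of the same signature, with Hofer energy $E(f_n)\le E$. Then a
subsequence converges, in the sense of~\cite{BEHWZ}, to a stable
holomorphic building.
\end{theorem}

In~\cite{CEL} this is proved under a further condition (K), which makes $J$
integrable near $K$, and it is asked whether more general $J$ can be
allowed. We need (K) only for the second theorem.

\begin{theorem}\label{thm:fin}
Assume also that (K) holds and that $(X,L)$ is exact with convex end. Then
the number of switches of a nonconstant holomorphic disk with at most $s$
punctures, all on the boundary, and energy at most $E$ is bounded by a
constant $\kappa(s,E)$.
\end{theorem}

The proof in~\cite{CEL} adapts the argument of~\cite{BEHWZ} step by step.
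Since gradients are unbounded at switches, it runs one bubbling induction
away from $K$ and a second one for a holomorphic projection defined near
$K$. It treats the normal coordinates by Montel's theorem, and then
analyses the breaking of necks. Other compactness theorems for immersed
boundary conditions~\cite{ISh,ISu} fix the number of corners in advance.

Our proof has three parts. A piece of curve with small $\om$-energy and
short boundary is small; this gives equicontinuity without any gradient
bound at the switches. A neck with small $\om$-energy stays near a point or
a Reeb trajectory. Finally, marking the vertices of a grid makes the
$\om$-energy small near \emph{every} point of the limit surface, nodes
included, so all bubbling and breaking is captured at once. We quote only
Deligne--Mumford compactness and local elliptic theory for embedded
boundary conditions. No result of~\cite{CEL} or~\cite{BEHWZ} is used.

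Several of the ideas are borrowed. Monotonicity via the isoperimetric
inequality goes back to~\cite{Gr,Sik}, and appears for clean intersections
in~\cite{CEL}. Controlling the $\lambda$-energy by Stokes' theorem is
standard~\cite{BEHWZ,CM}, as is the length--area argument of Courant and
Lebesgue. Proposition~\ref{prop:neck} is a version of a theorem of Hofer,
Wysocki and Zehnder~\cite{HWZ}, proved here by \L ojasiewicz's length
estimate. Gromov~\cite{Gr} already marks a net of points all at once, and
Groman~\cite{Gro} and Park~\cite{Park} organize bubbling by means of energy
measures. I know of no earlier use of the grid in Lemma~\ref{lem:grid} for
this purpose. Section~\ref{sec:finite} follows the idea of~\cite{CEL}, with
one sum of squares in place of the individual coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local theory}\label{sec:local}
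%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{piece} of a Riemann surface $S$ is a smooth subsurface
$P\subset\inn S$ which is closed in $\inn S$ and relatively compact in $S$.
Thus $\p P$ lies in $\inn S$, and consists of circles and of open arcs
whose ends approach $\p S$. When we define a piece by inequalities, the
points of $\p S$ are omitted. For a given map $f$, let $\ell(P)$ be the
length of $f|_{\p P}$, and call $A(P):=\frac12\int_P|df|^2$ the
\emph{area} of $P$.

In this section $L\subset\R^{2m}$ is a union of at most two coordinate
subspaces. A form \emph{vanishes on $L$} if it pulls back to zero on each
of them. The map $f:(S,\p S)\to(\R^{2m},L)$ is continuous, and smooth on
$\inn S$, and $P$ is a piece with $A(P),\ell(P)<\infty$.

\begin{lemma}\label{lem:stokes}
If the $1$-form $\alpha$ vanishes on $L$ and $\chi\in C^\infty(S)$, then
\[
 \int_Pd(\chi f^*\alpha)=\int_{\p P}\chi f^*\alpha .
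\]
\end{lemma}

\begin{proof}
Choose a smooth $g_\eps:\R\to\R$ which vanishes near $0$, with
$0\le g_\eps'\le1$ and $g_\eps'=1$ outside $[-\eps,\eps]$. Let $\Phi_\eps$
apply $g_\eps$ to every coordinate. It maps a neighbourhood of each branch
into that branch, so $\Phi_\eps^*\alpha$ is zero near $L$. Hence
$(\Phi_\eps f)^*\alpha$ has compact support in $P$, and the formula holds
for $\Phi_\eps f$. As $\eps\to0$ we have $\Phi_\eps f\to f$ uniformly and
$|d(\Phi_\eps f)|\le|df|$. The derivatives converge almost everywhere on
$P$ and along $\p P$, because the derivative of a function vanishes almost
everywhere on its zero set. Now apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:iso}
If the constant $2$-form $\Omega$ vanishes on $L$, then
$|\int_Pf^*\Omega|\le\|\Omega\|\,\ell(P)^2$.
\end{lemma}

\begin{proof}
Put $\theta_p:=\frac12\Omega(x-p,dx)$. Then $d\theta_0=\Omega$ and
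$\theta_0$ vanishes on $L$, so $\int_Pf^*\Omega=\int_{\p P}f^*\theta_0$.
Consider a component of $\p P$ whose image has length $l$. If it is a
circle, let $p$ be a point of the image. If it is an arc, the image has
endpoints $x_0,x_1$ on branches $L_0,L_1$, possibly equal. Let $p$ be the
orthogonal projection of $x_0$ to $L_1$. Then $p\in L_0\cap L_1$ and
$|p-x_0|\le l$, and $\Omega(p,x_0)=\Omega(p,x_1)=0$. In both cases
$\theta_0$ and $\theta_p$ have the same integral over the component, and
$|\theta_p|\le\|\Omega\|\,l$ along it. Sum over the components.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setup}\label{ss:setup}

We keep the labels of~\cite{CEL} and record the parts of the hypotheses
that we use. Let $\dim X=2m$.
\begin{enumerate}
\item[(X)] $X=\bar X\cup(\R_+\times M)$, where $(\bar X,\om)$ is symplectic
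and $(\om|_M,\lambda)$ is a stable Hamiltonian structure on $M=\p\bar X$.
Its Reeb field $R$ satisfies $\lambda(R)=1$ and $i_R\om=i_Rd\lambda=0$ on
$M$. The smooth structure $J$ is $\om$-compatible on $\bar X$. On the end,
with $\R$-coordinate $a$, it is translation invariant, sends $\p_a$ to $R$,
and restricts to an $\om$-compatible structure on $\xi=\ker\lambda$.
\item[(Y)] Curves take values in
$Y=\bar Y\cup(\R_+\times(\bar Y\cap M))$, where $\bar Y\subset\bar X$ is a
fixed compact set.
\item[(L)] $L\subset Y$ is a properly immersed Lagrangian, embedded except
that two branches meet cleanly along the compact manifold
$K\subset\inn\bar Y$. On the end, $L=\R_+\times\Lambda$ with $\Lambda$
compact and $\lambda|_\Lambda=\om|_\Lambda=0$.
\item[(R)] Closed Reeb orbits and Reeb chords of $\Lambda$ are
nondegenerate.
\item[(K)] Near each point of $K$ there are holomorphic coordinates in
which the two branches are $\R^m$ and $\R^k\times i\R^{m-k}$.
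\end{enumerate}
In~\cite{CEL}, condition (Y) is phrased as a maximum principle. Its purpose
is to confine the curves, and the argument there is also carried out for
maps into $Y$. Condition (K) is not used before Section~\ref{sec:finite}.

Let $W$ be either $X$ or $\R\times M$. In the second case $L$, $Y$, $K$
stand for $\R\times\Lambda$, $\R\times(\bar Y\cap M)$, $\varnothing$. On
$\bar X$ put $a=0$, and extend $\lambda$ smoothly over $\bar X$ so that it
vanishes on $L$. This is possible because $L$ is embedded near $M$ and
transverse to it. Fix a $J$-invariant metric which is translation invariant
on the end. The letters $c,C$ in estimates denote positive constants
independent of the curve.

By cleanness, each $x\in Y$ is the centre of a smooth chart in which $L$ is
as in Section~\ref{sec:local}. Let $\Omega$ be the constant form in this
chart which agrees at $x$ with $\om$, or with $da\wedge\lambda+\om$ if $x$
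lies in the end. It vanishes on $L$, and it tames $J$ if the chart is
small. Finitely many such charts and their translates cover $Y$. So
Lemma~\ref{lem:iso} gives an $r_0>0$ such that pieces of curves with finite
area satisfy
\begin{equation}\label{eq:iso}
 A(P)\le C\,\ell(P)^2\qquad\text{if }\diam f(P)\le2r_0 .
\end{equation}
The proof of Lemma~\ref{lem:stokes} applies to forms supported in a chart,
so that lemma holds on $W$ by a partition of unity.

We use the following local facts, in the interior and where $L$ is
embedded. A curve of finite area is smooth up to the
boundary~\cite[Theorem~2]{ISu}. On a disk or half-disk of sufficiently
small area, all its derivatives satisfy uniform bounds on any smaller
concentric disk or half-disk~\cite[Lemma~4.3.1, Theorem~B.4.2]{MS}. A
continuous extension of a finite area curve over an interior puncture is
holomorphic, and a nonconstant curve is not constant on any open
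set~\cite[Chapters~4 and~2]{MS}.

\subsection{Area and energy}

Write a curve over the end as $f=(a,v)$, so that $a$ also denotes
$a\circ f$. In holomorphic coordinates $s+it$ we have $\lambda(v_s)=-a_t$
and $\lambda(v_t)=a_s$, hence
$f^*(da\wedge\lambda)=|\nabla a|^2ds\wedge dt$. Let $\mu=\mu_f$ be the
nonnegative measure given by $f^*\om$ over $\bar X$ and by $v^*\om$ over
the end. We call this $\om$-energy the \emph{mass}. The Hofer energy is
\[
 E(f):=\mu(S)+\sup_\varphi\int_S\varphi(a)\,|\nabla a|^2 .
\]
Here $\varphi\ge0$ has integral $1$. It may be taken smooth with compact
support, contained in $(0,\infty)$ if $W=X$. All curves below have finite
energy. As densities, $|f^*d\lambda|\le C\mu$ and
$c\mu\le|df|^2\le C(\mu+|\nabla a|^2)$. So for an interval $\mathcal I$ of
length $H$,
\begin{equation}\label{eq:slab}
 \int_{\{a\in\mathcal I\}}|\nabla a|^2\le H\,E(f),\qquad
 A(\{a\in\mathcal I\})\le C(1+H)E(f).
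\end{equation}
By Sard's theorem and the coarea formula, almost every level of $a$ is
smooth in $\inn S$ and has finite length in compact subsets of $S$. We call
such levels \emph{generic}.

\subsection{Monotonicity and pieces of small mass}

\begin{lemma}\label{lem:mon}
Let $P$ be a piece of a nonconstant curve $f$, let $x\in f(P)$ and
$r\le r_0$. If $f(\p P)$ misses $B(x,r)$, then
$A(P\cap f^{-1}B(x,r))\ge cr^2$.
\end{lemma}

\begin{proof}
For $0<\rho<r$ put $P_\rho:=\{z\in P: d(f(z),x)\le\rho\}$ and
$F(\rho):=A(P_\rho)>0$. For almost every $\rho$ the set $P_\rho$ is a
piece, and the coarea formula and~\eqref{eq:iso} give
$F'\ge\ell(P_\rho)\ge c\sqrt F$. Integrate.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\delta>0$ such that the following holds for every nonconstant
curve $f$. In (a) and (b), $P$ is a piece with $\mu(P)\le\delta$ and
$\ell(P)<\infty$.
\begin{enumerate}[(a)]
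\item If $a$ equals a constant $a_0$ on $\p P$, then $|a-a_0|\le1$ on $P$.
\item If $P$ is connected, $\p P$ has at most two components and
$\ell(P)\le\delta$, then $A(P)\le C\ell(P)^2$ and
$\diam f(P)\le C\ell(P)$.
\item If $a:S\to\R$ is proper and bounded on one side, then
$\mu(S)>\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi$ as above put $\psi(a):=\int_{a_0}^a\varphi$, with $a_0$
arbitrary in case (b). Then $|\psi|\le1$, and Lemma~\ref{lem:stokes} gives
\[
 \int_P\varphi(a)|\nabla a|^2
 =\int_{\p P}\psi(a)f^*\lambda-\int_P\psi(a)f^*d\lambda .
\]
The boundary term is zero in (a) and at most $C\delta$ in (b). So
$E(f|_P)\le C\delta$ in both cases. By~\eqref{eq:slab} for $f|_P$ and
Lemma~\ref{lem:mon}, the set $f(P)$ lies within distance $C\sqrt\delta$ of
$f(\p P)$ if $\delta$ is small. This proves (a). In (b) it shows that
$\diam f(P)\le2r_0$. So \eqref{eq:iso} bounds the area, and then
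Lemma~\ref{lem:mon} bounds the diameter. In (c), say $a$ is bounded below.
If $\mu(S)\le\delta$, the piece $\{a\le a_0\}$ contradicts (a) for large
generic $a_0$.
\end{proof}

\begin{prop}\label{prop:conv}
Let $f_n:(S,j_n)\to W$ be curves with $E(f_n)\le E$ and $j_n\to j$ in
$C^\infty_{\rm loc}$. Suppose that each point of $S$ has a neighbourhood of
mass at most $\delta$ for large $n$. Fix $z_0\in S$. Then a subsequence
converges to a curve $f$ in $W$ if $a(f_n(z_0))$ is bounded. Otherwise a
subsequence, translated by $-a(f_n(z_0))$, converges to a curve $f$ in
$\R\times M$. The convergence is in $C^0_{\rm loc}\cap W^{1,2}_{\rm loc}$
on $S$, and in $C^\infty_{\rm loc}$ away from the switches of $f$. Moreover,
$\mu_{f_n}\to\mu_f$ in $L^1_{\rm loc}$ and $E(f)\le E$.
\end{prop}

The proof is local, so the domains of the $f_n$ need only exhaust $S$.

\begin{proof}
Let $D_r$ denote the disk or half-disk of radius $r$, and consider a
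nonconstant curve on $D_1$ with mass at most $\delta$ and energy at most
$E$. Let $[a_-,a_+]$ be the range of $a$ on $\bar D_{1/2}$, and suppose
that $\mathcal I:=[a_-+1,a_+-1]$ has length $H>0$. For $\frac12<r<1$, the
function $a$ takes all values in $\mathcal I$ on $\{|z|=r\}$. Indeed,
suppose that its maximum there is below $a_+-1$. For generic $a_0$ between
these two numbers, the piece $D_r\cap\{a\ge a_0\}$ violates
Lemma~\ref{lem:small}(a). The minimum is treated in the same way. By
Cauchy--Schwarz on each circle and~\eqref{eq:slab},
\[
 \int_{1/2}^1\frac{H^2}{2\pi r}\,dr\le
 \int_{\{a\in\mathcal I\}}|\nabla a|^2\le HE .
\]
So $a_+-a_-$, and with it $A(D_{1/2})$, is bounded in terms of $E$. Since
\[
 \int_\rho^{1/2}\ell(\bar D_r)^2\,\frac{dr}r\le2\pi A(D_{1/2}),
\]
some $r\in(\rho,\frac12)$ has $\ell(\bar D_r)^2\le C/|\log2\rho|$. By
Lemma~\ref{lem:small}(b), the area of $D_\rho$ and the diameter of its
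image tend to zero with $\rho$, uniformly in the curve.

Thus the $f_n$ are equicontinuous. The Arzel\`a--Ascoli theorem and the
local estimates give the $C^0$- and $C^\infty$-convergence. For $\chi\ge0$
of small support, Lemma~\ref{lem:stokes} in a chart gives
\[
 \int\chi f_n^*\Omega=-\int d\chi\wedge f_n^*\theta_0
 \longrightarrow-\int d\chi\wedge f^*\theta_0=\int\chi f^*\Omega ,
\]
because $f_n^*\theta_0$ is bounded in $L^2$ and converges pointwise on
$\inn S$. The densities $\chi f_n^*\Omega\ge c\chi|df_n|^2$ also converge
pointwise, hence in $L^1$ by Scheff\'e's lemma. So $df_n\to df$ in
$L^2_{\rm loc}$. The last two claims follow. (The two formulas for $\mu_f$
agree almost everywhere on $f^{-1}(\p\bar X)$, where $df$ is almost
everywhere tangent to $\p\bar X$.)
\end{proof}

\subsection{Cylinders and strips of small mass}

Let $I$ be $\R/\Z$ or $[0,1]$. A \emph{neck} is a curve defined on the
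product of an open interval with $I$. It is \emph{trivial} if it has the
form $(s,t)\mapsto(Ts+a_0,\gamma(Tt))$, with $T\ne0$ and $\gamma$ a Reeb
trajectory. On $\R\times I$ its energy is $|T|$. This is bounded away from
zero, since $R$ is nowhere zero and nowhere tangent to $\Lambda$. By (R)
and compactness of $\bar Y$, there are only finitely many trivial necks
with $|T|\le E$, up to translation in $a$ and rotation of $\R/\Z$.

\begin{prop}\label{prop:neck}
Given $E$, there is $\delta_E\in(0,\delta]$ such that for each $\eps>0$
there is $b>0$ with the following property. Let $u$ be a neck on
$(0,\rho)\times I$, $2b<\rho\le\infty$, with energy at most $E$ and mass at
most $\delta_E$. Then its restriction to $b\le s\le\rho-b$ has mass at most
$\eps$ and is of one of two types.
\begin{itemize}
\item Point type: its image has diameter at most $\eps$.
\item Reeb type: it lies in the cylindrical part of $W$, and for some
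trivial neck with $|T|\le E$ it satisfies $|a_s-T|\le\eps$ and
$d(v(s,t),\gamma(Tt))\le\eps$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{A neck on $\R\times I$ of mass zero is constant or
trivial.} If it meets $\inn\bar X$, it is constant on an open set and hence
constant. Otherwise regard it as a curve in $\R\times M$. Then $v_s=-a_tR$,
$v_t=a_sR$ and $\Delta a\,ds\wedge dt=v^*d\lambda=0$. The holomorphic
function $a_s-ia_t$ is real on the boundary, since $\lambda|_\Lambda=0$. It
is bounded, by Proposition~\ref{prop:conv} applied to shifts of the neck.
By reflection and Liouville's theorem it is a constant $T$. This is real
for a cylinder too, as $\int_Ia_t\,dt=0$. The claim follows.

Call $s$ \emph{$\eta$-good} if, on $[s-1,s+1]\times I$, the neck $u$ either
has area at most $\eta^2$ or is $\eta$-close in $C^1$ to a trivial neck
with $|T|\le E$. By the claim and Proposition~\ref{prop:conv}, there are
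$\sigma_\eta\in(0,\delta]$ and $b_\eta$ such that
\begin{equation}\label{eq:good}
 \mu([s-b_\eta,s+b_\eta]\times I)\le\sigma_\eta
 \quad\Longrightarrow\quad s\text{ is $\eta$-good},
\end{equation}
whenever this interval lies in $(0,\rho)$.

{\bf Step 2.} Fix a small $\eta_0$ and put $\delta_E:=\sigma_{\eta_0}$.
Suppose that all $s\in[s_1,s_2]$ are $\eta_0$-good and that $s_1,s_2$ are
$\eta$-good, where $\eta\le\eta_0$. Comparing overlapping segments shows
that the same alternative holds for all these $s$, with the same trivial
neck up to translation and rotation.

In the first alternative there are slices of length at most $\eta$ with $s$
in $[s_1-1,s_1]$ and in $[s_2,s_2+1]$. By Lemma~\ref{lem:small}(b), the
restriction of $u$ to $[s_1,s_2]\times I$ has diameter and mass at most
$C\eta$.

In the second alternative let $h(s)$ be the integral of $\om$ over a short
homotopy from $\gamma(T\,\cdot)$ to $v(s,\cdot)$, with endpoints on
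$\Lambda$ in the case of a chord. It is unaffected by rotating $\gamma$,
since $i_R\om=0$. With $\pi$ the projection to $\xi$ along $R$,
\[
 h'(s)=\int_I\om(v_s,v_t)\,dt\ge c\,\|\pi v_t\|_{L^2(I)}^2 .
\]
So the mass of $[s_1,s_2]\times I$ is $h(s_2)-h(s_1)\le C\eta$.

For a closed orbit we must also bound the rotation of the slices. On a
cover of a tubular neighbourhood choose coordinates
$(\vartheta,y)\in\R/T\Z\times\R^{2m-2}$ with
$\gamma(\vartheta)=(\vartheta,0)$ and $\lambda=d\vartheta$ at the points of
$\gamma$. Each slice is a graph $y(\vartheta)$ and satisfies
$y'-B(\vartheta)y=O(|\pi v_t|+|y|^2)$, where $y'=By$ is the linearized Reeb
flow. By (R), the operator $y\mapsto y'-By$ is invertible from $W^{1,2}$ to
$L^2$ on periodic functions. For small $\eta_0$ this gives
$\|y\|_{W^{1,2}}^2\le Ch'$. Also $|h|\le C\|y\|_{W^{1,2}}^2$, since
$i_R\om=0$. As $\int_I\lambda(v_s)\,dt=-\int_Ia_t\,dt=0$, we obtain
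\[
 \Bigl|\int_I\vartheta_s\,dt\Bigr|
 =\Bigl|\int_I(d\vartheta-\lambda)(v_s)\,dt\Bigr|
 \le C\|y\|_{L^2}\le C\sqrt{h'} .
\]
Now $\sqrt{h'}\le Ch'/\sqrt{|h|}$ where $h\neq0$, and $h'=0$ almost
everywhere on $\{h=0\}$. So the mean of $\vartheta-Tt$ over a slice varies
on $[s_1,s_2]$ by at most
$C(\sqrt{|h(s_1)|}+\sqrt{|h(s_2)|})\le C\sqrt\eta$.

{\bf Step 3.} By~\eqref{eq:good}, every
$s\in(b_{\eta_0},\rho-b_{\eta_0})$ is $\eta_0$-good. Among more than
$\delta_E/\sigma_\eta$ disjoint intervals of length $2b_\eta$, one carries
mass at most $\sigma_\eta$. So every subinterval of a certain length,
depending only on $\eta$, contains an $\eta$-good point. By Step~2, the
mass of $\{b\le s\le\rho-b\}$ therefore tends to zero as $b\to\infty$,
uniformly in $u$. By~\eqref{eq:good} again, all $s\in[b,\rho-b]$ are
$\eta$-good once $b$ is large. Step~2 now gives the assertion with
$\eps=C\sqrt\eta$.
\end{proof}

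Taking $\rho=\infty$, we see that at a puncture a curve either extends
continuously or is asymptotic to a trivial neck. From now on the word
\emph{puncture} refers to the second case. A puncture is positive or
negative according to the sign of $T$. In $X$ all punctures are positive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compactness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we pass to subsequences without comment.

\subsection{Choice of marked points}

We use Deligne--Mumford compactness in the following
form~\cite[Chapters X--XII]{ACG}. Closed stable marked Riemann surfaces
$\Sigma_n$ of fixed type can be realized as fibres of a holomorphic family,
converging to a stable nodal fibre $\Sigma$. Each point of $\Sigma$ has a
neighbourhood $U$ in the family with a function $z$ that identifies
$U\cap\Sigma_n$ with a disk or, at a node, with an annulus
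$\{|t_n|<|z|<1\}$, where $t_n\to0$.

Forgetting marked points, as long as the $\Sigma_n$ stay stable, gives a
continuous map of families. It is the identity on $\Sigma_n$ and contracts
those components of the limit that become unstable. Conversely, adding
marked points inserts spheres into the limit. Each new sphere over $U$ has
a coordinate which is a limit of affine rescalings of $z$.

Measures $\mu_n$ on $\Sigma_n$ of bounded total mass converge weakly, in
the family, to a measure $\mu$ on $\Sigma$. Forgetful maps push limit
measures forward to limit measures. In particular, \emph{adding marked
points never increases the largest atom of $\mu$}.

\begin{lemma}\label{lem:grid}
Let $\Sigma_n$ be closed marked Riemann surfaces of fixed type, with
absolutely continuous measures $\mu_n$ of total mass at most $E$, and let
$\sigma>0$. One can add a fixed number of marked points so that all atoms
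of the limit measure have mass less than $\sigma$.
\end{lemma}

\begin{proof}
Add three points for stability, pass to a limit, and cover it by finitely
many sets $U$ as above. Fix $N>4E/\sigma$. For each $U$ and $n$, regard
$\mu_n|_U$ as a measure on the $z$-plane. Choose $N$ vertical lines which
cut the plane into strips of mass at most $E/N$, and $N$ horizontal lines
which do the same. Mark all crossings of these lines that lie in
$U\cap\Sigma_n$, and pass to the new limit $(\Sigma,\mu)$.

Let $x\in\Sigma$ lie over $U$. The marked points and nodes of $\Sigma$ are
distinct, and its local coordinates are rescalings of $z$ or their
inverses. So $x$ has an open neighbourhood $V$ in the family such that for
large $n$, up to the point $p_n$,
\[
 V\cap\Sigma_n=\{2r_n<|z-p_n|<r_n'/2\},
\]
where the larger annulus $\{r_n<|z-p_n|<r_n'\}$ lies in $U\cap\Sigma_n$ and
contains no marked point. Here $r_n=0$ unless $x$ is a node. Let
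$Q\subset Q'$ be the closed axis-parallel squares with centre $p_n$ and
half-sides $r_n$ and $r_n'/2$. The displayed annulus lies in
$Q'\setminus Q$, which lies in the larger annulus and so contains no
crossing.

If $Q'$ contains no crossing, it misses all vertical or all horizontal
lines, and lies in one strip. Otherwise every line meeting $Q'$ carries a
crossing in $Q'$, and hence meets $Q$. Then the parts of $Q'$ to the left
of, to the right of, above and below $Q$ each lie in one strip. In both
cases $\mu(\{x\})\le\liminf\mu_n(V)\le4E/N$.
\end{proof}

For surfaces $S_n$ with boundary we apply all this to the doubles, marking
the mirror image of every marked point. The limit is the double of a nodal
bordered surface $S$; see~\cite{Liu}. A boundary circle without marked
points may shrink to a point. If we mark a point on it, it converges
instead to the boundary of a disk attached at an interior node. We call
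this a \emph{collapsed disk}.

When no circle shrinks, the convergence looks as follows. Compact subsets
of $S$ without nodes are identified with subsets of $S_n$, and $j_n\to j$
on them. To each node or marked point corresponds a region
$(0,\rho_n)\times I\subset S_n$, with $\rho_n\to\infty$ or $\rho_n=\infty$
respectively. Seen from each finite end, its coordinates converge to
logarithmic polar coordinates on $S$. At an interior node, the common
coordinate $t$ defines the \emph{decoration}.

\subsection{Proof of the Compactness Theorem~\ref{thm:comp}}\label{ss:proof}

The $f_n$ are defined on compact marked surfaces $S_n$, some of whose
marked points are punctures. The \emph{signature} records the genus, the
number of boundary circles, and the numbers of marked points in the
interior and on each circle. A curve in $X$ is \emph{stable} if it is
nonconstant or its domain is stable.

A \emph{building} on a decorated nodal surface $S$ assigns to each
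component $S^i$ of the normalization a level $\nu\in\{0,\dots,\nu_+\}$ and
a punctured curve $f^i$. Its target is $X$ for $\nu=0$ (this level may be
empty) and $\R\times M$ otherwise. At a node, either both sides have the
same level and value, or a positive puncture meets a negative puncture of
the next level, with asymptotics matched by the decoration. All other
punctures are positive, sit at marked points and have level $\nu_+$.

The building is \emph{stable} if constant components have stable domains
and no level $\nu\ge1$ consists only of trivial necks without further
special points. Constant collapsed disks are admitted; they are our
notation for shrunken boundary circles, which occur already for embedded
$L$. \emph{Convergence} $f_n\to f$ means the following.
\begin{enumerate}[(C1)]
\item After adding auxiliary marked points, $S_n\to S$ as above.
\item There are $c_n^\nu$ with $c_n^0=0$ and $c_n^{\nu+1}-c_n^\nu\to\infty$
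such that on each component of level $\nu$, minus its nodes and punctures,
the translate of $f_n$ by $-c_n^\nu$ converges to $f^i$ as in
Proposition~\ref{prop:conv}.
\item For each node or marked point and each $\eps>0$ there is $b$ such
that, for large $n$, the corresponding neck of $f_n$ satisfies the
conclusion of Proposition~\ref{prop:neck}. It is of Reeb type, with the
asymptotic orbit or chord of $f$, if $f$ has a puncture there, and of point
type otherwise.
\end{enumerate}
Compressing the necks in the $s$-direction gives the diffeomorphisms used
in~\cite[\S\S7--8]{BEHWZ}. Then (C2) and (C3) give the levelwise
convergence and the uniform convergence of compactified maps required
there. They also show that no mass is lost.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We may assume that each marked point is a puncture for all $n$ or for none.
Put $\mu_n:=\mu_{f_n}$, extended by zero to the double.

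{\bf Step 1: No atoms.} Apply Lemma~\ref{lem:grid} with $\sigma=\delta_E$,
and mark also a point on each boundary circle. Every point of the limit
then has a neighbourhood of $\mu_n$-mass at most $\delta_E$ for large $n$.
This neighbourhood is a neck, after removing its centre if the point is not
a node. By Proposition~\ref{prop:neck}, the point has neighbourhoods of
arbitrarily small mass. So $\mu$ has no atoms.

{\bf Step 2: Removing superfluous points.} If $\mu=0$, then the $f_n$ are
eventually constant by Lemma~\ref{lem:small}(c). So their domains are
stable, and we forget all auxiliary points. Otherwise choose three new
interior points, away from the special points, on each component of
positive mass. Mark the corresponding points of $S_n$ and forget all
earlier auxiliary points.

In both cases only components of mass zero are contracted, so the new limit
measure has no atoms. The remaining components of mass zero carry no
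auxiliary points, so they are stable without them. Finally, mark a point on
each boundary circle that now shrinks. This adds collapsed disks of mass
zero. Call the limit $S$.

{\bf Step 3: The limit maps.} Pick a nonspecial point $z^i$ on each
component $S^i$. We may assume that the heights $a(f_n(z^i))$ and all their
differences converge in $[-\infty,\infty]$. The components with bounded
height form level $0$. Group the others into levels by bounded difference
of heights, order the levels by height, and let $c_n^\nu$ be the height of
one member of level $\nu$. Since $\mu$ has no atoms,
Proposition~\ref{prop:conv} gives curves $f^i$ satisfying (C2), and $f^i$
has mass $\mu(S^i)$. On collapsed disks $f^i$ is constant, by
Lemma~\ref{lem:small}(c).

Proposition~\ref{prop:neck} applies to the neck at each node, after
shortening it by a fixed amount. The $f_n$ converge on both sides of the
node and $\eps$ is arbitrary. So for point type, the two sides have the
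same level and value. For Reeb type, they have punctures of opposite signs
with the same asymptote $\gamma(Tt)$. Since $a_s$ is close to $T$ and
$\rho_n\to\infty$, the positive puncture has the lower level. The same
argument with $\rho_n=\infty$ shows that a marked point is a puncture of
the limit exactly when it is one of the $f_n$, and that it is then
positive. This proves (C3).

{\bf Step 4: Skipped levels.} A neck of Reeb type may join levels which are
not adjacent, or lead to a puncture of $f_n$ from below the top level. For
each level $\nu$ that it passes through, mark the point on its line $t=0$
where $a=c_n^\nu$. This inserts a cylinder or strip of level $\nu$ into
$S$, on which the limit is a trivial neck by (C3). The result is a building
satisfying (C1)--(C3).

Its constant components have mass zero, so by Step~2 they are stable or are
collapsed disks. Each level $\nu\ge1$ contains a component from Step~2, and
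a collapsed disk shares its level with its neighbour. So each such level
contains a component with positive mass or stable domain. Hence the
building is stable.
\end{proof}

\begin{remark}
In~\cite{CEL} the theorem is also phrased for sequences of stable
buildings, which reduces to the above as usual. By Lemma~\ref{lem:small}(c)
and Proposition~\ref{prop:neck}, a curve in $W$ with unstable domain and
mass at most $\delta_E$ is constant or a trivial neck. With this in place
of Lemma~\ref{lem:small}(c) in Step~2, the proof applies in $\R\times M$,
negative punctures being treated like positive ones. The same fact bounds
the number of nonconstant, nontrivial components with unstable domain in a
building. The Euler characteristic and stability then bound the numbers of
all components and levels. So one fixes the combinatorial type and applies
the proof to one level at a time, regarding nodes as marked points and
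reinserting trivial necks at the end.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Finiteness Theorem~\ref{thm:fin}}\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\emph{Exact with convex end} means that $\om=d\beta$ on $\bar X$, where
$\beta|_M=\lambda$ is a positive contact form and $\beta$ pulls back to an
exact form under the immersion defining $L$. Put $\beta:=\lambda$ on the
end. By Stokes' theorem, the mass of a smooth compact holomorphic disk is
the integral of $\beta$ over its boundary. This integral vanishes for a
loop in $K$, because twice the loop lifts to the immersed manifold.

In coordinates $w$ as in (K), consider the holomorphic function
\[
 q:=w_{k+1}^2+\dots+w_m^2 .
\]
It is real on $L$, and its zero set in $L$ is $K$. So for any curve $f$ in
the chart, $q\circ f$ extends holomorphically across the boundary by
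reflection, and its boundary zeros are exactly the switches.

Suppose that $f_n$ are disks as in Theorem~\ref{thm:fin} with at least $n$
switches. By Theorem~\ref{thm:comp} we may assume that they converge to a
stable building $f$. Its domain $S$ is a tree of disks and spheres, and its
total mass is positive by Lemma~\ref{lem:small}(c).

\emph{A disk of level $0$ has no interior node.} Such a node would cut off
a tree of spheres without marked points. A leaf of this tree is nonconstant
by stability, so its mass exceeds $\delta$ by Lemma~\ref{lem:small}(c).
Hence a small circle around the node bounds, for large $n$, a compact disk
in $S_n$ of mass greater than $\delta$. Let $n\to\infty$ and then shrink
the circle. The boundary integral of $\beta$ tends to $0$ for point type
and to $-T<0$ for Reeb type, a contradiction.

\emph{A nonconstant disk of level $0$ has finitely many switches.} Switches
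cannot accumulate at a puncture. If they accumulate at another point, then
$q\circ f$ vanishes identically near it. So their accumulation points form
an open and closed subset of the boundary circle. If it is nonempty, the
disk has no punctures and its boundary lies in $K$. It is then smooth by
reflection and has mass zero, contrary to Lemma~\ref{lem:small}(c).

Let $Z\subset S$ consist of the switches of $f$ and the disks mapped to
points of $K$. It has finitely many connected components $Z_i$. Each is a
point or a tree of disks, is mapped to one point of $K$, and is not all of
$S$. Enlarge $Z_i$ by small half-disks in the nonconstant components that
meet it, so that the union is mapped into one chart as in (K). The zeros of
$q\circ f$ in these half-disks are isolated, so we may assume that there
are none on the union $\Gamma_i$ of the bounding closed semicircles.

Let $U_{i,n}\subset S_n$ be the corresponding compact region cut off by
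$\Gamma_i$. By (C2) and (C3), for large $n$ the regions $U_{i,n}$ contain
all switches of $f_n$, and each is mapped into its chart. The argument
principle, on the double of $U_{i,n}$ along $\p S_n$, bounds the number of
switches in $U_{i,n}$ by
\[
 \frac1\pi\int_{\Gamma_i}d\arg(q\circ f_n).
\]
This converges as $n\to\infty$, because $q\circ f_n$ converges uniformly on
$\Gamma_i$ to a function without zeros. So the number of switches of $f_n$
is bounded, a contradiction. \qed

\end{document}
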